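\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\mG}{\mathbf{m}_G}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\op}{\pitchfork}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
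\newcommand{\hex}{\mathrm{hex}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\wt}{\widetilde}

\title{On the Hikami-Inoue conjecture in higher rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hikami and Inoue attach to a braid a system of equations given by cluster mutations. Cho, Yoon and Zickert showed that its non-degenerate solutions give exactly the non-trivial boundary-parabolic $\PSL(2,\C)$-representations of a knot group whose obstruction class is the parity of the braid. We study these equations for a simply connected simple complex group $G$ of rank at least two. We construct one mutation sequence for the braiding operator such that, for every braid, a boundary-unipotent representation comes from a non-degenerate solution if and only if it has a prescribed obstruction class. No condition is imposed on the meridians. When the peripheral eigenvalues are included as parameters, every $G$-representation of every link group comes from a non-degenerate solution, on every braid presentation. No such sequence exists for $\SL(2,\C)$, and in higher rank it cannot be a composition of flips.
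\end{abstract}

\maketitle

\section{Introduction}

Consider a braid $D=\sigma_{k_1}^{\epsilon_1}\cdots\sigma_{k_n}^{\epsilon_n}$ on $m$ strands with closure $L$, and put $\pi=\pi_1(S^3\setminus L)$. Hikami and Inoue \cite{HI} place a tuple $\x^e$ of $3m+1$ variables at each of the $n+1$ levels of $D$ and impose the equations
\begin{equation}\label{eq:HI}
\x^{e+1}=R_{k_e}^{\epsilon_e}(\x^e)\quad(1\le e\le n),\qquad \x^{n+1}=\x^1 .
\end{equation}
Here $R_k$ applies an operator $R$, which is a composition of cluster mutations, to the variables near the strands $k$ and $k+1$.

\begin{defn}\label{defn:nd}
Fix a mutation sequence for $R$. A solution of \eqref{eq:HI} is \emph{non-degenerate} if the entries of $\x^1$, and all variables created by the mutations at the $n$ crossings, are non-zero.
\end{defn}

At a non-degenerate solution, each exchange relation $xx'=M_++M_-$ gives a shape $-M_+/M_-\in\C\setminus\{0,1\}$, and the shapes determine a boundary-parabolic representation $\pi\to\PSL(2,\C)$. The Hikami-Inoue conjecture \cite[Conjecture 3.2]{HI}, in the form studied by Cho, Yoon and Zickert \cite{CYZ}, asks for a non-degenerate solution inducing the geometric representation of a hyperbolic knot. We use this form, and do not treat the accompanying formula for the complex volume.

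The answer depends on the mutation sequence. The original one has four mutations and degenerates when the two meridians at a crossing have the same fixed point (see \cite{MS}). Hang \cite{Hang} recently removed such crossings by rewriting the braid word. Cho, Yoon and Zickert keep the word and use five mutations. They prove that a boundary-parabolic representation of a knot group then comes from a non-degenerate solution if and only if it is non-trivial and has obstruction class $(-1)^n$. Thus the conjecture holds exactly for odd $n$. For the same triangulation, Yoon \cite{Yoon} treats links and arbitrary eigenvalues, assuming that no meridian is sent to $\pm1$.

The equations \eqref{eq:HI} make sense for any simply connected simple complex group $G$. The variables are the Goncharov-Shen coordinates \cite{GS} on a disk with $m$ punctures and two boundary points, and $R$ is the half twist of two punctures (Section \ref{sec:HI}). Mutation sequences for the half twist were given by Schrader and Shapiro \cite{SS} in type $A$ and by Ip \cite{Ip} in all types. They are compositions of flips, and every such sequence misses some representations (Proposition \ref{prop:flips}). When $G$ has rank at least two, we construct a sequence $\mG$ that misses none. It depends neither on the braid nor on the representation.

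Let $\overline G$ be the quotient of $G$ by its center, let $\phi:\SL(2,\C)\to G$ be a principal homomorphism, and let $s_G=\phi(-1)$. This is a central element with $s_G^2=1$. The conjecture has the following answer for $G$, which is a special case of Theorems \ref{thm:nec} and \ref{thm:main} below.

\begin{thm}\label{thm:geo}
Let $G$ have rank at least two and let $L$ be a hyperbolic knot. The representation $\pi\to\overline G$ obtained from the geometric one through $\phi$ is induced by a non-degenerate solution for $\mG$ if and only if $n$ is odd or $s_G=1$.
\end{thm}

For example, the conjecture holds for every braid when $G$ is $\SL(2k+1,\C)$ or is of type $G_2$, $F_4$, $E_6$ or $E_8$.

\subsection{Main results}
Let $U\subset G$ be a maximal unipotent subgroup. A representation $\rho:\pi\to\overline G$ is \emph{boundary-unipotent} if it sends each peripheral subgroup into the image of a conjugate of $U$. A unipotent element of $\overline G$ has a unique unipotent lift, so the Wirtinger presentation gives a unique lift $\rho_+:\pi\to G$ with unipotent meridians. It sends a longitude of a component $c$ of $L$ to a unipotent element times a central element $\delta_c(\rho)$, which is independent of the framing. We call $(\delta_c(\rho))_c$ the \emph{obstruction class}. For knots and $\SL(2,\C)$ it is the class used in \cite{CYZ}.

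Let $n_c$ be the number of crossings of $D$ whose lower strand belongs to $c$. For a knot, $n_c=n$.

\begin{thm}\label{thm:nec}
For any $G$ and any mutation sequence for $R$, a non-degenerate solution induces a boundary-unipotent representation $\rho:\pi\to\overline G$, up to conjugation, with $\delta_c(\rho)=s_G^{n_c}$ for all $c$.
\end{thm}

Our main result is the converse.

\begin{thm}\label{thm:main}
Let $G$ have rank at least two. There is a mutation sequence $\mG$ for $R$ with the following property. For every braid $D$, every boundary-unipotent representation $\rho:\pi\to\overline G$ with $\delta_c(\rho)=s_G^{n_c}$ for all $c$ is induced by a non-degenerate solution.
\end{thm}

The meridians may lie in any unipotent class, including the trivial one. The assumption on the rank is necessary, by Proposition \ref{prop:flips}.

The remaining conditions on $\rho$ can be removed by introducing parameters. Let $T$ be a maximal torus. Given $(t_c,v_c)\in T\times T$ for each component, we deform \eqref{eq:HI} by multiplying the variables by characters of these parameters (Section \ref{sec:HI}). The undeformed equations have $(t_c,v_c)=(s_G,1)$.

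\begin{thm}\label{thm:all}
Let $G$ have rank at least two. For every braid $D$, every homomorphism $\pi\to G$ is induced by a solution of the deformed equations that is non-degenerate for $\mG$. The parameters $t_c$ and $v_c$ are the diagonal parts of the images of the meridian and the blackboard longitude of $c$, taken in any Borel subgroup containing both.
\end{thm}

As in \cite{CYZ}, where the observation is credited to Seonhwa Kim, we use the freedom to choose the flags at two auxiliary points. This freedom does not help with an edge that joins one of these points to itself, or the link to itself, and a sequence of flips must create such an edge. We avoid them by moving the edge between the two punctures one simple reflection at a time. Each step contains a copy of the four mutations of Hikami and Inoue. In rank at least two this copy is generically non-degenerate, even when the two strands carry the same flag (Lemma \ref{lem:pinch}).

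The stepwise motion is modeled on the factorization of the universal $R$-matrix over the positive roots \cite{KR} and on the braid group action of \cite{GS}. Our way of building open tori, one flag at a time, is that of Demazure weaves \cite{CGGLSS}.

\subsection{Organization of the paper}
Section \ref{sec:flags} reviews cluster coordinates on configurations of flags and gives a geometric criterion for recognizing a mutation sequence. Section \ref{sec:HI} defines the equations for $G$ and proves Theorem \ref{thm:nec}. Section \ref{sec:exist} constructs $\mG$, proves the other theorems, and explains the failure in rank one.

\section{Cluster coordinates on configurations of flags}\label{sec:flags}

Fix a Borel subgroup $B=TU$ of $G$. Let $r$ be the rank, let $s_1,\dots,s_r$ be the simple reflections, and let $w_0$ be the longest element of the Weyl group, of length $N$. Define $i^*$ by $s_{i^*}=w_0s_iw_0$. The standard lift $\overline w_0\in G$ satisfies $\overline w_0^{\,2}=s_G$.

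Points of $\cB=G/B$ are \emph{flags}, and points of $\cA=G/U$ are \emph{decorated flags}. The torus $T$ acts on $\cA$ from the right. We use the same letter for a decorated flag and its underlying flag.

\subsection{Galleries}
A pair of flags has \emph{relative position} $w$ if it lies in the orbit of $(B,wB)$. Flags $X,X'$ in position $w_0$ are \emph{opposite}, written $X\op X'$. An \emph{$i$-line} is a fiber of the $\mathbb P^1$-bundle $G/B\to G/(B\cup Bs_iB)$. A \emph{gallery} of type $(j_1,\dots,j_l)$ is a sequence of flags $X_0,\dots,X_l$ in which $X_{k-1}$ and $X_k$ are distinct points of a $j_k$-line. For a gallery $\gamma$, we write $H\op\gamma$ if $H$ is opposite to every flag of $\gamma$.

We use the following standard consequences of the Bruhat decomposition.
\begin{enumerate}
\item[(B1)] If $(j_1,\dots,j_l)$ is a reduced word for $w$, taking endpoints is an isomorphism from the galleries of this type to the pairs in position $w$.
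\item[(B2)] If $H$ is opposite to some point of a line $\ell$, then it is opposite to all points but one. We denote that point by $\pr_\ell(H)$. It is a regular function of $(\ell,H)$ on the open set where it is defined.
\item[(B3)] Call an $i$-line $\ell$ and an $i^*$-line $\ell'$ \emph{opposite} if they contain opposite flags. Then $\pr_{\ell'}:\ell\to\ell'$ and $\pr_\ell:\ell'\to\ell$ are mutually inverse isomorphisms.
\end{enumerate}
In particular, if a gallery from $X$ to $H$ has as its type a reduced word for $w_0$ beginning with $i$, then its second flag is $\pr_\ell(H)$, where $\ell$ is the $i$-line through $X$.

\subsection{The Goncharov-Shen seeds}
Let $\cF_d\subset\cB^d$ consist of the tuples in which cyclically consecutive flags are opposite. Thus $\cF_2\cong G/T$. Let $\cC_d$ be the quotient by $G$ of the preimage of $\cF_d$ in $\cA^d$. It is a smooth affine variety, isomorphic to an open subset of $T\times\cA^{d-2}$. Since $G$ is simply connected, $\mathrm{Pic}(\cA)=0$, so $\C[\cC_d]$ is a unique factorization domain. We extend a tuple $(A_1,\dots,A_d)$ to all indices by $A_{a+d}=s_GA_a$.

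The group $G$ acts freely on opposite pairs of decorated flags, and each orbit contains a unique pair $(hU,\overline w_0U)$ with $h\in T$. The values of the fundamental weights on $h$ are the \emph{edge coordinates} $\Delta=(\Delta_1,\dots,\Delta_r)$ of the pair. They satisfy $\Delta_i(A',s_GA)=\Delta_{i^*}(A,A')$.

For a reduced word $\ii$ of $w_0$, Goncharov and Shen define $N-r$ regular functions $\Phi_\ii(A,A',A'')$ on $\cC_3$, the \emph{face coordinates} with \emph{apex} $A$. They are pairings of $A$ with suitably decorated flags of the gallery $\gamma$ of type $\ii$ from $A'$ to $A''$, and
\begin{equation}\label{eq:fan}
\text{all entries of }\Phi_\ii(A,A',A'')\text{ are non-zero}\iff A\op\gamma .
\end{equation}
See \cite[Section 5]{GK} for a short account. A \emph{decorated triangulation} of a $d$-gon is a triangulation with an apex and a reduced word of $w_0$ chosen for each triangle. Its coordinates are the edge coordinates of all edges and the face coordinates of all triangles. A triangle with apex $a$ is read as $(A_a,A_b,A_c)$ with $a<b<c<a+d$.

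\begin{thm}[\cite{GS}; \cite{IOS} for the last assertion]\label{thm:GS}
Let $d\ge3$. The coordinates of a decorated triangulation form the cluster of a seed. The frozen variables are the coordinates of the sides, and no mutable vertex is isolated. All these seeds are mutation equivalent, and all cluster variables are eigenfunctions of $T^d$. The upper cluster algebra, with frozen variables inverted, is $\C[\cC_d]$.
\end{thm}

Hence, for each seed in this mutation class, the open subset of $\cC_d$ where its variables are non-zero is a torus with these variables as coordinates. We call it a \emph{cluster torus}. The $T^d$-invariant subsets of $\cC_d$ correspond to the $G$-invariant subsets of $\cF_d$, and this correspondence preserves openness and irreducibility. A \emph{chart} of $\cF_d$ is a subset corresponding to a cluster torus. In particular, for each apex and word, \eqref{eq:fan} defines a chart of $\cF_3$, called a \emph{fan chart}.

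\subsection{Recognizing a mutation sequence}
Irreducible sets are non-empty by convention. The first two parts of the next lemma follow Geiss, Leclerc and Schr\"oer \cite{GLS}.

\begin{lem}\label{lem:tori}
Let $\TT\subset\cC_d$ be the cluster torus of a seed.
\begin{enumerate}
\item[(i)] The mutable variables of the seed are pairwise non-associate primes of $\C[\cC_d]$. The units of $\C[\cC_d]$ are the non-zero scalar multiples of Laurent monomials in the frozen variables.
\item[(ii)] The torus $\TT$ determines the cluster up to order.
\item[(iii)] An open subset $\TT'\subset\cC_d$ is the cluster torus of a seed obtained by one mutation if and only if $\TT'$ is isomorphic to a torus and $\TT\setminus\TT'$ is irreducible.
\end{enumerate}
\end{lem}

\begin{proof}
(i) A unit, or a factor of a variable of the seed, is invertible on $\TT$, so it is a scalar multiple of a Laurent monomial. Its exponent in each mutable variable is non-negative, since otherwise it would not be a Laurent polynomial in the adjacent cluster. Both assertions follow.

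(ii) By (i), two clusters with the same torus agree up to order and multiplication by units. A cluster variable is a Laurent polynomial over $\mathbb Z$ in any cluster, with no negative powers of frozen variables \cite[Proposition 11.2]{FZ}. Applying this in both directions shows that the units are $\pm1$. They equal $1$ because mutations are subtraction-free.

(iii) Suppose a mutation replaces $x$ by $x'$. Then $\TT\setminus\TT'=\TT\cap\{x'=0\}$. This is irreducible, since $x'$ is prime and is not invertible on $\TT$.

Conversely, let $x_1,\dots,x_l$ be the mutable variables. As $\TT'$ is affine, it has the form $\{f_1\cdots f_{l'}\neq0\}$ for pairwise non-associate primes $f_j$. The $f_j$ and the frozen variables form a basis of the group $\C[\TT']^\times/\C^\times$. This group has rank $\dim\cC_d$, so $l'=l$. Since $\TT\setminus\TT'$ is irreducible, exactly one $f_j$ is not associate to any $x_k$. We may therefore assume that it is $f=f_1$, and that $f_j=x_j$ for $j\ge2$.

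Let $\Lambda$ be the Laurent polynomial ring in $x_2,\dots,x_l$ and the frozen variables. Then $\C[\TT']=\Lambda[f^{\pm1}]$. This ring contains $x_1$ and its mutation $x_1'$, whose product lies in $\Lambda$. Hence
\[
x_1=af^e,\qquad x_1'=a'f^{-e}\qquad(a,a'\in\Lambda,\ e\in\mathbb Z),
\]
and $e\ne0$ because $x_1\notin\Lambda$. If $e>0$, clearing denominators shows that $f$ divides a monomial in $x_1,\dots,x_l$, which is impossible. So $e<0$, and the same argument shows that $f$ divides $x_1'$. Thus $f$ is associate to $x_1'$.
\end{proof}

We now put this criterion in a form that involves only undecorated flags. We use the following fact.
\begin{enumerate}
\item[$(*)$] The total space of a principal torus bundle is isomorphic to a torus if and only if the base is.
\end{enumerate}
Indeed, a torus has trivial Picard group, and a connected group can act on the underlying variety of a torus only by translations.

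Let $\cY$ be a $G$-variety with an equivariant morphism to $\cF_2\cong G/T$. Then $\cY\cong G\times_T\cY_0$, where $\cY_0$ is a fiber. We call $\cY$ \emph{toral} if $\cY_0$ is isomorphic to a torus. This does not depend on the morphism. To see this, pull back $G\to G/T$ along two such morphisms and take the fiber product over $\cY$. Its quotient by $G$ is a principal $T$-bundle over each of the two fibers, so $(*)$ applies.

\begin{defn}
A \emph{path} in $\cY$ is a sequence $\cY^0,\dots,\cY^l$ of toral invariant open subsets such that each $\cY^{j-1}\setminus\cY^{j}$ is irreducible.
\end{defn}

\begin{prop}\label{prop:path}
The paths in $\cF_d$ starting at a chart are exactly the sequences of charts along mutation sequences.
\end{prop}

\begin{proof}
Map an invariant open set $\cY\subset\cF_d$ to $\cF_2$ by its first two flags. The corresponding subset of $\cC_d$ is a principal $T^{d-1}$-bundle over $\cY_0$. By $(*)$, it is a torus exactly when $\cY$ is toral. Now apply Lemma \ref{lem:tori}(iii).
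\end{proof}

Call an equivariant morphism \emph{toral} if it is a composition of principal $\C^\times$-bundles and of projections $\cY\times_{\cF_2}\cY'\to\cY$ with $\cY'$ toral. Under such a morphism the preimage of a toral open set is toral. The preimage of an irreducible set is irreducible, because each factor is a locally trivial fibration with irreducible fibers. Hence \emph{the preimage of a path under a toral morphism is a path}.

Choosing a point on a line away from two given distinct points defines a principal $\C^\times$-bundle. By (B2), repeating this gives the following.
\begin{enumerate}
\item[$(**)$] Given flags $X\op H$, choose a gallery $\gamma$ of a fixed type that starts at $X$ and satisfies $H\op\gamma$. Forgetting this choice is a toral morphism.
\end{enumerate}

We say that $\cY$ \emph{splits into two triangles} if $\cY=\cL\times_{\cF_2}\cL'$, where $\cL$ and $\cL'$ are equipped with toral morphisms to $\cF_3$. For charts $C,C'$ of $\cF_3$, we then write $\cY(C,C')$ for the open subset where the two triangles lie in $C$ and $C'$.

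\begin{lem}\label{lem:split}
If $\cY$ splits into two triangles, then any two sets of the form $\cY(C,C')$ are joined by a path consisting of sets of this form.
\end{lem}

\begin{proof}
The preimage $\cL'(C')$ of $C'$ is toral, so $\cL\times_{\cF_2}\cL'(C')\to\cL\to\cF_3$ is a toral morphism. Any two charts of $\cF_3$ are joined by a mutation sequence. Pulling back the corresponding path changes $C$ while keeping $C'$ fixed. We then change $C'$ in the same way.
\end{proof}

\section{The Hikami-Inoue cluster variables for \texorpdfstring{$G$}{G}}\label{sec:HI}

Fix a reduced word $\ii=(i_1,\dots,i_N)$ of $w_0$, and put $\ii^*=(i_1^*,\dots,i_N^*)$.

\subsection{The variables at a level}
A \emph{state} with weights $t_1,\dots,t_m\in T$ is a tuple
\[
\zeta=(P,Q_0;\ g_1,H_1;\ \dots;\ g_m,H_m),\qquad P,Q_0,H_j\in\cA,\quad g_j\in G,\quad g_jH_j=H_jt_j .
\]
It describes a local system on a disk with $m$ punctures, with monodromies $g_j$, flags $H_j$ at the punctures, and flags $P,Q_0$ at two boundary points. Put $Q_j=g_j^{-1}Q_{j-1}$. The $j$-th strand carries two triangles
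\[
\triangle_j^-=(H_j,Q_{j-1},P),\qquad \triangle_j^+=(H_j,P,s_GQ_j).
\]
Let $\x(\zeta)$ be the tuple consisting of $\Delta(Q_0,P)$ and, for $1\le j\le m$,
\[
\Delta(Q_j,H_j),\quad\Delta(H_j,P),\quad\Delta(Q_j,P),\quad\Phi_{\ii}(\triangle_j^-),\quad\Phi_{\ii^*}(\triangle_j^+).
\]
It has $m\dim G+r$ entries. We call $\zeta$ \emph{regular} if they are all defined and non-zero.

\begin{lem}\label{lem:state}
For fixed weights, $\x$ is a bijection from the $G$-orbits of regular states to $(\C^\times)^{m\dim G+r}$.
\end{lem}

\begin{proof}
The triangles $\triangle_j^\pm$ form a decorated triangulation of the polygon
\[
(Q_m,H_m,Q_{m-1},\dots,Q_1,H_1,Q_0,P).
\]
The tuple $\x(\zeta)$ is its cluster with the frozen variables $\Delta(H_j,Q_{j-1})$ omitted. A polygon comes from a state exactly when, for each $j$, some $g_j$ sends $(H_j,Q_j)$ to $(H_jt_j,Q_{j-1})$. Such an element is unique, and it exists if and only if
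\begin{equation}\label{eq:glue}
\Delta_i(H_js_Gt_j,\,Q_{j-1})=\Delta_{i^*}(Q_j,H_j)\qquad(1\le i\le r).
\end{equation}
These equations express each omitted variable as a constant multiple of a retained one. The lemma follows because a cluster is a coordinate system on its torus.
\end{proof}

\subsection{The operator \texorpdfstring{$R$}{R}}\label{sec:R}
The generator $\sigma_k$ acts on states by
\begin{equation}\label{eq:hurwitz}
(g_k,H_k;\ g_{k+1},H_{k+1})\longmapsto(g_kg_{k+1}g_k^{-1},\,g_kH_{k+1};\ g_k,H_k),
\end{equation}
leaving the other entries unchanged. It exchanges $t_k$ and $t_{k+1}$, replaces $Q_k$ by $g_kQ_{k+1}$, and fixes the other $Q_j$. We define the birational map $R_k$ by $R_k(\x(\zeta))=\x(\sigma_k\zeta)$.

To write $R_k$ in terms of mutations, we cut the neighborhood of the two punctures open to the hexagon
\begin{equation}\label{eq:hex}
\hex_k(\zeta)=(A_1,\dots,A_6)=(Q_k,\ g_k^{-1}P,\ H_k,\ P,\ s_GQ_{k+1},\ s_GH_{k+1}).
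\end{equation}
Let $\Sigma$ and $\wt\Sigma$ be the seeds of the following decorated triangulations, where each triangle is listed with its apex first.
\[
\begin{array}{c|c|cccc}
 &\text{diagonals}&\triangle_k^-&\triangle_k^+&\triangle_{k+1}^-&\triangle_{k+1}^+\\ \hline
\Sigma&13,\ 14,\ 46&312&341&614&645\\
\wt\Sigma&26,\ 25,\ 35&612&625&352&345\\ \hline
\text{word}&&\ii&\ii^*&\ii&\ii^*
\end{array}
\]
Up to the action of $G$, the triangles of $\Sigma$ are the indicated triangles of $\zeta$, and those of $\wt\Sigma$ are the indicated triangles of $\sigma_k\zeta$, except that in $312$ and $352$ the apex is rescaled by $s_Gt_k$. For instance, $312$ is $(H_k,s_GQ_k,s_Gg_k^{-1}P)$, which $s_Gg_k$ sends to $(H_ks_Gt_k,Q_{k-1},P)$. The triangles $612$, $625$ and $352$ are also moved by $s_Gg_k$, and the others by $1$ or $s_G$.

Together with \eqref{eq:glue}, this shows that the coordinates of $\hex_k(\zeta)$ in $\Sigma$ and in $\wt\Sigma$ are the entries of $\x(\zeta)$ and of $\x(\sigma_k\zeta)$ on the two strands, multiplied by characters of $s_Gt_k$ and $s_Gt_{k+1}$. Up to these constants, which equal $1$ when all weights are $s_G$, the operator $R$ is therefore the change of coordinates from $\Sigma$ to $\wt\Sigma$.

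\begin{defn}
A \emph{mutation sequence for $R$} is a sequence of mutations that takes the cluster of $\Sigma$ to that of $\wt\Sigma$, up to order. For $R^{-1}$ it is read backwards.
\end{defn}

\begin{exam}\label{ex:sl2}
Let $G=\SL(2,\C)$ and let all weights be $-1$. On two strands, $\x(\zeta)=(x_1,\dots,x_7)$. The determinants $p_{ab}=\det(A_a,A_b)$ of \eqref{eq:hex} are
\[
p_{12}=x_1,\quad p_{13}=x_2,\quad p_{23}=p_{34}=x_3,\quad p_{14}=x_4,\quad p_{16}=p_{56}=x_5,\quad p_{46}=x_6,\quad p_{45}=x_7,
\]
and $R(\x)=(x_1,x_5,p_{26},p_{25},p_{35},x_3,x_7)$. This is the operator of \cite{HI}. The four mutations used there are $14\to36$, $13\to26$, $46\to35$, $36\to25$, and they pass through $p_{36}=(x_2x_6+x_3x_5)/x_4$. The five mutations of \cite{CYZ} pass instead through $p_{24}=x_3(x_1+x_4)/x_2$ and $p_{15}=x_5(x_4+x_7)/x_6$.
\end{exam}

\subsection{Proof of Theorem \ref{thm:nec}}
For each component $c$, choose a base strand at the first level and parameters $(t_c,v_c)\in T\times T$. Give every strand of $c$ the weight $t_c$. Let $\zeta\cdot\mathbf v$ be obtained from $\zeta$ by multiplying the decorated flag on the base strand of each $c$ by $v_c$. This multiplies each entry of $\x=\x(\zeta)$ by a character, and we denote the result by $\x\cdot\mathbf v$. The \emph{deformed equations} are \eqref{eq:HI} with these weights and with the closing condition $\x^{n+1}=\x^1\cdot\mathbf v$.

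Let $\mu_c,\lambda_c\in\pi$ be the meridian and the blackboard longitude at the base strand of $c$. With a suitable orientation, $\lambda_c$ is the product, from right to left, of the $n_c$ Wirtinger generators that $c$ passes under, each raised to the exponent $\epsilon_e$ of its crossing.

A state $\zeta^1$ determines states $\zeta^{e+1}=\sigma_{k_e}^{\epsilon_e}\zeta^e$ at all levels. We call it \emph{closed} if $\zeta^{n+1}=\zeta^1\cdot\mathbf v$. The \emph{hexagon of the $e$-th crossing} is $\hex_{k_e}(\zeta^e)$ if $\epsilon_e=1$, and $\hex_{k_e}(\zeta^{e+1})$ if $\epsilon_e=-1$.

\begin{prop}\label{prop:dict}
Fix the parameters and a mutation sequence for $R$.
\begin{enumerate}
\item[(i)] Non-degenerate solutions correspond bijectively to $G$-orbits of closed regular states for which the hexagon of every crossing lies in every chart along the mutation sequence.
\item[(ii)] A closed state is the same as an arbitrary pair $P,Q_0\in\cA$, a homomorphism $\wt\rho:\pi\to G$, and a decorated flag $H_c$ for each component, such that
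\begin{equation}\label{eq:periph}
\wt\rho(\mu_c)H_c=H_ct_c,\qquad \wt\rho(\lambda_c)H_c=H_cv_c .
\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
(i) By Lemma \ref{lem:state}, write $\x^1=\x(\zeta^1)$ with $\zeta^1$ regular. By Section \ref{sec:R}, the mutations produce only non-zero variables exactly when the hexagons lie in the stated charts, and then $\x^e=\x(\zeta^e)$ for all $e$. The closing condition says that $\zeta^{n+1}$ and $\zeta^1\cdot\mathbf v$ lie in one $G$-orbit. They share the opposite pair $(Q_0,P)$, whose stabilizer is trivial, so this means that they are equal.

(ii) On the elements $g_j$, the rule \eqref{eq:hurwitz} is the Wirtinger relation. They therefore return to their initial values exactly when they define a homomorphism $\wt\rho$. Along a component, the decorated flag is unchanged at an overcrossing. When it passes under an arc labeled $g$ at the $e$-th crossing, it is multiplied by $g^{\epsilon_e}$. Thus the flag $H_c$ on the base strand determines the others, and after one circuit it becomes $\wt\rho(\lambda_c)H_c$. The weight condition and the closing condition are now the two equations \eqref{eq:periph}.
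\end{proof}

We say that the solution \emph{induces} $\wt\rho$ and its projection $\rho:\pi\to\overline G$.

For the undeformed equations, \eqref{eq:periph} says that $s_G\wt\rho(\mu_c)$ and $\wt\rho(\lambda_c)$ lie in the stabilizer of $H_c$, which is a conjugate of $U$. So $\rho$ is boundary-unipotent, and $\wt\rho$ is obtained from $\rho_+$ by multiplying each Wirtinger generator by $s_G$. Since $\lambda_c$ is a word of length $n_c$,
\begin{equation}\label{eq:sign}
\wt\rho(\lambda_c)=s_G^{n_c}\rho_+(\lambda_c).
\end{equation}
The left side is unipotent, so $\delta_c(\rho)=s_G^{n_c}$. This proves Theorem \ref{thm:nec}.\qed

\section{The existence of a non-degenerate solution}\label{sec:exist}

The existence theorems follow from a statement about a single crossing.

\begin{prop}\label{prop:key}
Let $G$ have rank at least two. There is a mutation sequence $\mG$ for $R$ with the following property. For any $a,b\in G$ and any $H,H'\in\cB$, the hexagon
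\[
(Q,\ aP,\ H,\ P,\ bQ,\ H')
\]
lies in every chart along $\mG$ for all $(Q,P)$ in a dense open subset of $\cB\times\cB$.
\end{prop}

We construct $\mG$ in Section \ref{sec:constr} and verify the property in Section \ref{sec:generic}. We first deduce the theorems.

\begin{thm}\label{thm:exist}
Let $G$ have rank at least two, and let $\wt\rho:\pi\to G$ and $H_c\in\cA$ satisfy \eqref{eq:periph}. For all $(P,Q_0)$ in a dense open subset of $\cA\times\cA$, the corresponding state gives a solution that is non-degenerate for $\mG$ and induces $\wt\rho$.
\end{thm}

\begin{proof}
At every level, the $g_j$ and $H_j$ are independent of $(P,Q_0)$, and each $Q_j$ is the translate of $Q_0$ by a fixed element. Since $G$ is transitive on $\cB$, a triangle with one fixed flag and two generic flags lies in any given chart of $\cF_3$. So the state is regular for generic $(P,Q_0)$.

On underlying flags, the hexagon \eqref{eq:hex} is that of Proposition \ref{prop:key}, with $Q=Q_k$, $a=g_k^{-1}$ and $b=g_{k+1}^{-1}$. Each crossing therefore imposes a dense open condition on $(P,Q_0)$. We conclude by Proposition \ref{prop:dict}.
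\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Define $\wt\rho$ by multiplying the value of $\rho_+$ on each Wirtinger generator by $s_G$. Choose $H_c$ so that the image of its stabilizer in $\overline G$ contains $\rho(\mu_c)$ and $\rho(\lambda_c)$. By \eqref{eq:sign} and the assumption on $\delta_c(\rho)$, the equations \eqref{eq:periph} hold with $(t_c,v_c)=(s_G,1)$. Apply Theorem \ref{thm:exist}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:geo}]
In a lift of the geometric representation to $\SL(2,\C)$, the canonical longitude has trace $-2$ \cite{Cal}. After composing with $\phi$, the obstruction class is therefore $s_G$. By Theorems \ref{thm:nec} and \ref{thm:main}, a solution exists exactly when $s_G=s_G^n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
A Borel subgroup containing $x=\wt\rho(\mu_c)$ and $y=\wt\rho(\lambda_c)$ gives $H_c$, $t_c$ and $v_c$ satisfying \eqref{eq:periph}. By Theorem \ref{thm:exist}, it only remains to recall why such a subgroup exists.

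The Jordan components $x_s,x_u,y_s,y_u$ commute with one another. As $G$ is simply connected, the centralizer of $x_s$ is connected \cite{St}, so $x_s$ and $y_s$ lie in a common maximal torus. Hence they are central elements of the identity component $M$ of their common centralizer. The elements $x_u,y_u$ lie in a connected abelian unipotent subgroup of $M$. A Borel subgroup of $M$ containing this subgroup contains all four elements, and it lies in a Borel subgroup of $G$.
\end{proof}

\subsection{Construction of the mutation sequence}\label{sec:constr}
By (B1), we may write a point of $\cF_6$ as $(F_0,F_N,H,F_0',F_N',H')$, where $F_0,\dots,F_N$ is a gallery of type $\ii$ and $F_0',\dots,F'_N$ is a gallery of type $\ii^*$. The long diagonals of $\Sigma$ and $\wt\Sigma$ are $F_0F_0'$ and $F_NF_N'$. We shall pass through all the pairs $F_kF_k'$. The construction is symmetric under exchanging primed and unprimed letters, together with $i\leftrightarrow i^*$.

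For $0\le k\le N$, let $O_k\subset\cF_6$ be defined by $F_k\op F_k'$ and
\[
H\op F_k,\dots,F_N,F_0',\dots,F_k',\qquad H'\op F_k',\dots,F_N',F_0,\dots,F_k .
\]
For charts $C,C'$ of $\cF_3$, let $O_k(C,C')$ be the subset where $(F_k,H,F_k')\in C$ and $(F_k',H',F_k)\in C'$. By \eqref{eq:fan}, the chart of $\Sigma$ has the form $O_0(C,C')$, and the chart of $\wt\Sigma$ has the form $O_N(C,C')$.

Fix $1\le k\le N$ and put
\[
i=i_k,\qquad X=F_{k-1},\quad Y=F_k,\quad X'=F'_{k-1},\quad Y'=F_k' .
\]
The step from $O_{k-1}$ to $O_k$ involves only these four flags, $H$ and $H'$. Let $\cK$ be the variety of tuples $(X,Y,H,X',Y',H')$ in which $X,Y$ are distinct points of an $i$-line $\ell$, the flags $X',Y'$ are distinct points of an $i^*$-line $\ell'$, and
\[
H\op Y,X',\qquad H'\op Y',X .
\]
Let $W_k\subset\cF_6$ be the open set defined by
\[
H\op F_k,\dots,F_N,F_0',\dots,F_{k-1}',\qquad H'\op F_k',\dots,F_N',F_0,\dots,F_{k-1}.
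\]
The projection $W_k\to\cK$ forgets four galleries, which start at $Y$, $X'$, $Y'$ and $X$. It is toral by $(**)$.

On $\cK$ we define the flags
\[
E=\pr_\ell(H),\qquad E'=\pr_{\ell'}(H'),\qquad Z=\pr_\ell(Y'),\qquad Z'=\pr_{\ell'}(Y),
\]
the last two wherever $\ell$ and $\ell'$ are opposite. We consider three open subsets of $\cK$, each with a pair of triangles.
\[
\begin{array}{c|c|cc}
&\text{conditions}&\multicolumn{2}{c}{\text{triangles}}\\ \hline
\cK^-&X\op X',\ \ H\op X,\ \ H'\op X'&(X,H,X')&(X',H',X)\\
\cK^\circ&Y\op Y',\ \ H\op Z,\ \ H'\op Z'&(Z,H,X')&(Z',H',X)\\
\cK^+&Y\op Y',\ \ H\op Y',\ \ H'\op Y&(Y,H,Y')&(Y',H',Y)
\end{array}
\]
In the middle row, $Z\op X'$ follows from $X'\ne Y'$ and (B3). The preimages of $\cK^-$ and $\cK^+$ in $W_k$ are $O_{k-1}$ and $O_k$.

\begin{lem}\label{lem:three}
Each of $\cK^-$, $\cK^\circ$ and $\cK^+$ splits into the two listed triangles.
\end{lem}

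\begin{proof}
In each case we describe $\cL$; the factor $\cL'$ is symmetric.

The set $\cK^-$ is a fiber product over $(X,X')$, with $\cL$ recording $(X,Y,H,X')$. Given the triangle $(X,H,X')$, the flag $Y$ is any point of $\ell\setminus\{X,E\}$.

The sets $\cK^+$ and $\cK^\circ$ are fiber products over $(Y,Y')$, with $\cL$ recording $(Y,H,X',Y')$. For $\cK^+$, given the triangle $(Y,H,Y')$, the flag $X'$ is any point of $\ell'\setminus\{Y',\pr_{\ell'}(H)\}$. For $\cK^\circ$, the triangle $(Z,H,X')$ determines the lines $\ell\ni Z$ and $\ell'\ni X'$ and the flag $Y'=\pr_{\ell'}(Z)$. Then $Y$ is any point of $\ell\setminus\{Z,E\}$.

In all three cases the triangle is an arbitrary point of $\cF_3$, and the two excluded points are distinct. So $\cL\to\cF_3$ is a principal $\C^\times$-bundle.
\end{proof}

Call a subset of $\cK$ \emph{basic} if it is $\{E\op E'\}$ or has one of the forms $\cK^-(C,C')$, $\cK^\circ(C,C')$, $\cK^+(C,C')$.

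\begin{lem}\label{lem:step}
Any set $\cK^-(C_0,C_0')$ is joined to any set $\cK^+(C_1,C_1')$ by a path, each member of which contains a finite intersection of basic sets.
\end{lem}

\begin{proof}
By Lemmas \ref{lem:split} and \ref{lem:three}, we can change the two charts freely within each of $\cK^-$, $\cK^\circ$ and $\cK^+$. It remains to pass from each of these to the next, for one choice of charts.

\smallskip
\emph{From $\cK^-$ to $\cK^\circ$.} Fix a reduced word of $w_0$ beginning with $i$. The gallery of this type from $Y$ to $H$ has the form $(Y,\gamma)$, where $\gamma$ runs from $E$ to $H$. For any other $V\in\ell\setminus\{E\}$, the gallery of this type from $V$ to $H$ is $(V,\gamma)$. Define $\gamma'$ from $E'$ to $H'$ symmetrically, and put
\[
\cH=\{X'\op\gamma,\ X\op\gamma'\}\subset\cK .
\]
On $\cH$ we have $X'\op E$, so $\ell$ and $\ell'$ are opposite. Identify them by (B3). A point of $\ell$ and a point of $\ell'$ are then opposite exactly when they are distinct. Thus
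\[
(X,\ Y,\ E,\ X',\ Y',\ E')
\]
are six points on a projective line, and cyclically consecutive ones are distinct.

Let $\cS$ be the variety of pairs of opposite lines with six such points. A point of $\cH$ over a given point of $\cS$ is the same as a gallery $\gamma$ starting at $E$ with $X'\op\gamma$, and a gallery $\gamma'$ starting at $E'$ with $X\op\gamma'$, of the fixed types. Indeed, by (B1) the endpoint $H$ of any such $\gamma$ is opposite to $Y$ and not to $E$, and similarly for $H'$. So $\cH\to\cS$ is toral by $(**)$.

For a triangulation $\tau$ of this hexagon of points, let $\cS_\tau\subset\cS$ be the set where the two ends of each diagonal are distinct. The two lines, with the two distinct ends of one edge, amount to a point of $\cF_2$. We can add the other four points one triangle at a time, each away from two distinct points. Hence $\cS_\tau$ is toral.

Suppose $\tau'$ is obtained from $\tau$ by a flip. Then $\cS_\tau\setminus\cS_{\tau'}$ is the locus in $\cS_\tau$ where the ends of the new diagonal coincide. We build it in the same way, starting from the old diagonal, except that one of the four added points is forced. It is therefore irreducible. Consequently, a sequence of flips gives a path in $\cS$, and the preimages $\cH_\tau$ of its members form a path in $\cK$.

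We use the four flips of Hikami and Inoue. Starting from $\tau_0=\{XE,XX',X'E'\}$, they are
\begin{equation}\label{eq:four}
XX'\to EE',\qquad XE\to YE',\qquad X'E'\to Y'E,\qquad EE'\to YY',
\end{equation}
and they end at $\tau_4=\{YE',YY',Y'E\}$.

The condition $X\ne E$ means $H\op X$, so $\cH_{\tau_0}=\cK^-\cap\cH$. Under the identification of the two lines, $Y'$ becomes $Z$. The condition on the diagonal $Y'E$ therefore means $H\op Z$, and $\cH_{\tau_4}=\cK^\circ\cap\cH$. In the triangles $(X,H,X')$ and $(Z,H,X')$, the condition $X'\op\gamma$ defines a fan chart with apex $X'$, the galleries being $(X,\gamma)$ and $(Z,\gamma)$. The symmetric statement holds for $\gamma'$. Hence $\cH_{\tau_0}$ has the form $\cK^-(C,C')$, and $\cH_{\tau_4}$ has the form $\cK^\circ(C,C')$. Each of the three sets between them contains $\cH_{\tau_0}\cap\cH_{\tau_4}\cap\{E\op E'\}$.

\smallskip
\emph{From $\cK^\circ$ to $\cK^+$.} Work on the set where $Y\op Y'$. The pair $(Y',Z)$ has relative position $w_0s_i=s_{i^*}w_0$. Let $\beta$ be the gallery from $Y'$ to $Z$ whose type is a fixed reduced word for this element. Then $(X',\beta)$ is a gallery from $X'$ to $Z$, and $(\beta,Y)$ is a gallery from $Y'$ to $Y$. Both types are reduced words for $w_0$.

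Recall that $H\op X',Y$ everywhere on $\cK$. The condition $H\op\beta$ is thus equivalent to $(Z,H,X')$ lying in a certain fan chart with apex $H$. It is also equivalent to $(Y,H,Y')$ lying in a certain fan chart with apex $H$. Defining $\beta'$ symmetrically, we see that
\[
\{Y\op Y',\ H\op\beta,\ H'\op\beta'\}
\]
is both a set of the form $\cK^\circ(C,C')$ and a set of the form $\cK^+(C,C')$. No further step is needed.
\end{proof}

Pull these paths back to $W_k$ and concatenate them for $k=1,\dots,N$. This gives a path in $\cF_6$ from the chart of $\Sigma$ to the chart of $\wt\Sigma$. By Proposition \ref{prop:path} it comes from a mutation sequence, which by Lemma \ref{lem:tori}(ii) ends at the cluster of $\wt\Sigma$. We define $\mG$ to be this sequence.

\subsection{Proof of Proposition \ref{prop:key}}\label{sec:generic}
The condition $E\op E'$ is the only basic one that involves both $H$ and $H'$. The assumption on the rank is used here and nowhere else.

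\begin{lem}\label{lem:pinch}
Let $G$ have rank at least two and let $H,H'$ be any flags. For a generic $i$-line $\ell$ and a generic $i^*$-line $\ell'$, we have $\pr_\ell(H)\op\pr_{\ell'}(H')$.
\end{lem}

\begin{proof}
The tuples $(H,H',\ell,\ell')$ for which the two projections are defined and opposite form an invariant open set. We must show that its image in $\cB\times\cB$ is everything. The complement of the image is closed and invariant. If it is non-empty, it contains the unique closed orbit, which is the diagonal. It is therefore enough to find one such tuple with $H=H'$.

Fix opposite lines $\ell$ and $\ell'$. If no $H$ works, then by (B3) the rational maps $\pr_\ell$ and $\pr_\ell\circ\pr_{\ell'}$ from $\cB$ to $\ell$ are equal. The stabilizers of $\ell$ and $\ell'$ are opposite parabolic subgroups. They are proper because $r\ge2$, so their unipotent radicals $U_\ell$ and $U_{\ell'}$ are non-trivial. The group $U_\ell$ fixes $\ell$ pointwise, so the first map is $U_\ell$-invariant. Likewise, the second map is $U_{\ell'}$-invariant.

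The subgroup generated by $U_\ell$ and $U_{\ell'}$ is normalized by the common Levi subgroup, and hence by $G$. It is connected and non-trivial, so it equals $G$. Thus $\pr_\ell$ is constant. This is impossible, since $\pr_\ell$ is equivariant for the stabilizer of $\ell$, which is transitive on $\ell$.
\end{proof}

Now fix $a,b,H,H'$. Let $\cG$ be the variety of pairs of galleries $F_\bullet,F'_\bullet$ of types $\ii,\ii^*$ satisfying
\[
F_N=aF_0',\qquad F_N'=bF_0 .
\]
For any $0\le k\le N$, such a pair is equivalent to the pair of galleries
\begin{equation}\label{eq:shift}
(F_k,\dots,F_N=aF_0',\dots,aF_k'),\qquad (F_k',\dots,F_N'=bF_0,\dots,bF_k).
\end{equation}
Their types are $(i_{k+1},\dots,i_N,i_1^*,\dots,i_k^*)$ and its image under $*$. Both are reduced words for $w_0$, because $s_iw_0=w_0s_{i^*}$. By (B1), for every $k$ the map $(F_k,F_k')$ is an isomorphism
\begin{equation}\label{eq:iso}
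\cG\ \cong\ \{(V,V')\in\cB\times\cB : V\op aV',\ V'\op bV\}.
\end{equation}
In particular, $\cG$ is irreducible. For $k=0$, this identifies $\cG$ with a dense open set of pairs $(Q,P)$, and $(F_0,F_N,H,F_0',F_N',H')$ is the hexagon of the proposition.

By Lemma \ref{lem:step}, it suffices to show, for each $k$, that the hexagon of a generic point of $\cG$ lies in $W_k$ and projects into any given basic set. We use again that a triangle with one fixed flag and two generic flags lies in any given chart.

By \eqref{eq:iso}, each pair $(F_j,F_j')$ is a generic pair of flags. This settles $W_k$, $\cK^-(C,C')$ and $\cK^+(C,C')$. It also shows that $(\ell,\ell')$ is a generic pair of lines, so $E\op E'$ holds generically by Lemma \ref{lem:pinch}.

For $\cK^\circ(C,C')$, we need $(Z,X')$ to be a generic pair. Take $(X,X')$ as coordinates on $\cG$. The second gallery of \eqref{eq:shift}, with $k-1$ in place of $k$, runs from $X'$ to $bX$ and has $Y'$ as its second flag. So $Y'=\pr_{\ell'}(bX)$, and
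\[
Z=\pr_\ell\big(\pr_{\ell'}(bX)\big).
\]
For generic $X'$ and $\ell$, both $\ell$ and $b\ell$ are opposite to $\ell'$. By (B3), the map $X\mapsto Z$ is then an automorphism of $\ell$. Hence $(X,X')\mapsto(Z,X')$ is dominant, and $(Z,H,X')\in C$ holds generically. By symmetry, so does $(Z',H',X)\in C'$.

Only finitely many conditions occur, so they hold together on a dense open subset of $\cG$. This proves Proposition \ref{prop:key}.\qed

\subsection{Comparison with sequences of flips}
We finish by showing that neither the assumption on the rank nor the departure from flips can be avoided.

\begin{prop}\label{prop:flips}
Let $G$ be arbitrary, and suppose that a mutation sequence for $R$ is a concatenation of sequences each realizing a flip of the hexagon. If $L$ is a knot and $n\ge1$, then no non-degenerate solution induces the trivial representation $\pi\to\overline G$. For $G=\SL(2,\C)$ this holds for every mutation sequence.
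\end{prop}

\begin{proof}
For such a solution, all $g_j$ are central. Since $L$ is connected, all $H_j$ have the same underlying flag. In \eqref{eq:hex} we then have $A_2=A_4$, $A_3=A_6$ and $A_1=A_5$ as flags. The first flip creates one of the diagonals $24$, $36$, $15$, and the ends of this diagonal are not opposite. So the hexagon does not lie in the resulting chart. For $\SL(2,\C)$, every mutation is a flip.
\end{proof}

When $n$ is even, the trivial representation has the obstruction class required in Theorem \ref{thm:main}. That theorem is therefore false for $\SL(2,\C)$, and it is false in every rank for sequences of flips. The next example shows what changes along $\mG$.

\begin{exam}[One step for $\SL(3,\C)$]
Write a flag as a vector together with a covector vanishing on it, both up to scale. If $\ell$ is a line along which the vector varies, we may write
\[
X=(x,\alpha),\quad Y=(y,\alpha),\quad X'=(o,\xi),\quad Y'=(o,\eta),\quad H=(h,\kappa),\quad H'=(h',\kappa').
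\]
The vector of $E$ spans $\ker\alpha\cap\ker\kappa$, and the covector of $E'$ vanishes on $o$ and $h'$. Up to factors invertible on $\cH$, the four mutations \eqref{eq:four} are
\[
\xi(x)\to f,\qquad \kappa(x)\to\det(y,o,h'),\qquad \xi(h')\to\det(\eta,\alpha,\kappa),\qquad f\to\eta(y),
\]
where
\[
f=\alpha(o)\,\kappa(h')-\kappa(o)\,\alpha(h').
\]
The variable $f$ plays the role of $p_{36}$ in Example \ref{ex:sl2}, which vanishes when $H=H'$. Here $H=H'$ gives $\kappa(h')=0$ and $f=-\kappa(o)\alpha(h')$. This is non-zero, because $H\op X'$ and $H'\op X$.
\end{exam}

\end{document}
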